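\documentclass[final]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand*\R{\mathbb{R}}
\newcommand*\D{\mathrm{d}}
\newcommand*\K{\mathcal{K}}
\newcommand*\Cub{\mathcal{C}}
\newcommand*\Pul{\mathcal{P}}
\newcommand*\Rad{\mathcal{R}}
\newcommand*\Oh{\mathcal{O}}
\newcommand*\ang[1]{\langle #1\rangle}
\newcommand*\nrm[1]{\bigl\| #1\bigr\|}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title[The sharp energy hierarchy near a plane pulse]{The sharp energy hierarchy for waves crossing a plane pulse, and an application to the membrane equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the hyperboloidal energies of a small wave can grow when it interacts nonlinearly with a large plane pulse. For the semilinear model problem of Abbrescia and Wong on $\R^{1+d}$, $d\ge2$, the energy of order $k$ is bounded if $k<(3d+1)/2$. It is $O(\tau^{k-(3d+1)/2})$ if $k>(3d+1)/2$, and this rate is attained. When $d=2$ this improves by $\tau^{5/2}$ the rate obtained from the global Gagliardo--Nirenberg--Sobolev inequalities. The same results hold for perturbations of planar travelling waves of the membrane equation. In particular these waves are asymptotically stable in every $C^k$, at the linear rate, in all dimensions $d\ge2$.
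\end{abstract}

\maketitle
\tablecontents

\section{Introduction}

A plane pulse does not decay and is not Lorentz invariant. When its stability is studied by the vector field method, the higher energies must therefore be allowed to grow. This paper finds the correct rate. The basic example is the model problem of Abbrescia and Wong \cite{AW1,AW2},
\begin{equation}\label{eq:model}
\Box\phi=\Upsilon(t-x^1)\,(\partial_t\phi+\partial_{x^1}\phi)^2 ,
\end{equation}
with small compactly supported data and a profile $\Upsilon$ of any size. Let $\mathfrak E_k(\tau)$ be the energy of $\phi$ on the hyperboloid $t^2-|x|^2=\tau^2$ after commuting with up to $k$ Lorentz boosts $L^i$. Let $\mathfrak F_k(\tau)$ be the same quantity for $L^1\phi$. In \cite{AW1}, global Gagliardo--Nirenberg--Sobolev (GNS) inequalities are developed in order to prove that, for $d=2$,
\begin{equation}\label{eq:old}
\mathfrak E_1\lesssim\ln\tau,\quad \mathfrak F_1\lesssim(\ln\tau)^2,\qquad
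\mathfrak E_k\lesssim\tau^{k-1},\quad \mathfrak F_k\lesssim\tau^{k-1}\ln\tau\quad(k\ge2).
\end{equation}
This is Theorem 4.8 there. For $d=3$, their Theorem 4.4 gives the rate $\tau^{k-2}$ when $k\ge3$.

The GNS inequalities respect scaling, but they take no account of where the interaction happens. A heuristic count in $d=2$ shows what is lost. At time $t$ the pulse meets the wave in a set of area $t^{1/2}$, on which $t\approx\tau^2$. On that set a free wave has $(\partial_t+\partial_{x^1})\phi=O(t^{-3/2})$. A boost falling on $\Upsilon$ costs at most $t^{1/2}$. After $k$ commutations the source thus has $L^2$ norm $t^{k/2-3+1/4}$, and for large $k$ its time integral is $\tau^{k-7/2}$.

We prove that this count is exact. Put $k_*=(3d+1)/2$. In every dimension $d\ge2$, Theorem \ref{thm:upper} gives
\begin{equation}\label{eq:new}
\mathfrak E_k(\tau)+\mathfrak F_k(\tau)\lesssim\Lambda_k(\tau):=
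\begin{cases}1,&k<k_*,\\ \ln\tau,&k=k_*,\\ \tau^{k-k_*},&k>k_*.\end{cases}
\end{equation}
Theorem \ref{thm:lower} gives matching lower bounds for all $k>k_*$, under an explicit condition on the data. So for $d=2$ the energies of order at most three are bounded, and the others grow like $\tau^{k-7/2}$. In this dimension the data need only be small in $H^3\times H^2$, which is no more than is asked for \eqref{eq:old}. For $d=3$ the rate is $\tau^{k-5}$.

The model \eqref{eq:model} comes from the membrane equation
\begin{equation}\label{eq:membrane}
\partial_\mu\Bigl(\frac{\partial^\mu\Phi}{\sqrt{1+\partial^\nu\Phi\,\partial_\nu\Phi}}\Bigr)=0,
\end{equation}
which has the travelling waves $\Phi=f(t-x^1)$. For $d\ge3$, compactly supported pulses are shown in \cite{AW2} to be stable, with convergence in $C^2$. For $d=2$, Liu and Zhou \cite{LZ} proved global existence, for a wider class of backgrounds than ours. Their estimates give decay with exponent $1/4$, and allow one of the first derivatives to grow slowly. Convergence in $C^2$ for $d=2$ is left as an expectation in \cite[Remark 1.4]{AW2}, and this two-dimensional problem was the motivation for \cite{AW1}. Both of our theorems cover the membrane equation. We deduce in Theorem \ref{thm:membrane} that
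\[
\|\partial^\alpha(\Phi-f(t-x^1))\|_{L^\infty(\R^d)}\lesssim_\alpha(1+|t|)^{-(d-1)/2}\qquad\text{for all $\alpha$ and all }d\ge2 .
\]

Several ingredients are borrowed. The normal graph gauge and the cost $t^{1/2}$ of a boost are from \cite{AW2}. The small volume of the interaction region was exploited by Anderson and Zbarsky \cite{AZ}, for semilinear systems in $d=3$. Singling out a subfamily of Klainerman's vector fields by means of null coordinates is the starting point of \cite{LZ}. We also use Alinhac's ghost weight \cite{Al}, and the double null structure of \eqref{eq:membrane} pointed out by Lindblad \cite{L2}.

Our upper bounds come from keeping all of Klainerman's fields, but charging $t^{1/2}$ only to the null rotations that tilt the pulse. Energies weighted in this way are bounded to top order, and two further steps recover the sharp rates. The lower bounds come from showing that the highly commuted solution is asymptotically self-similar under the parabolic scaling that fixes $t-x^1$.

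\section{The global inequalities near the pulse}

This section collects the inequalities that do not use an equation. Throughout, $d\ge2$ and
\[
n=\tfrac{d-1}2,\qquad m=\lfloor d/2\rfloor+1,\qquad k_*=3n+2 .
\]
Note that $k_*>m+1$ and $k_*>d\ge m$. We use the coordinates
\[
s=t+x^1,\qquad v=t-x^1,\qquad y=(y^a)=(x^2,\dots,x^d),
\]
in which $\Box=-\partial_t^2+\Delta=-4\partial_s\partial_v+\Delta_y$. We set $q=t-|x|$ and $\K=\{t\ge2,\ q\ge1\}$. On $\K$,
\begin{equation}\label{eq:geom}
1\le q\le v\le 2t,\qquad 0<s\le2t,\qquad |y|^2\le sv .
\end{equation}
The functions $u,w,u_i$ below are smooth and supported in $\K$. Pointwise inequalities are asserted on $\K$, and $\|\cdot\|$ is the $L^2$ norm on the time $t$ slice of $\K$.

We call the following vector fields \emph{tame}:
\begin{gather*}
\partial_s,\quad\partial_v,\quad\partial_a,\qquad S=s\partial_s+v\partial_v+y\cdot\partial_y,\qquad L^1=s\partial_s-v\partial_v,\\
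y^a\partial_{a'}-y^{a'}\partial_a,\qquad G_a=2y^a\partial_s+v\partial_a .
\end{gather*}
Together with the null rotations
\[
H_a=2y^a\partial_v+s\partial_a
\]
they form a basis for Klainerman's vector fields. The boosts $L^i=x^i\partial_t+t\partial_i$ satisfy $2L^a=G_a+H_a$. We write $\Gamma^I$ for a word of length $|I|$ in this basis, and $b(I)$ for the number of its letters of the form $H_a$.

With $[u]=|\partial u|+q^{-1}|u|$, define
\begin{gather*}
|u|_k=\sum_{|I|\le k}t^{-b(I)/2}|\Gamma^Iu|,\qquad
[u]_k=\sum_{|I|\le k}t^{-b(I)/2}[\Gamma^Iu],\\
\ang u_k=\sum_{|I|\le k}t^{-(b(I)-1)_+/2}[\Gamma^Iu],\qquad
E_k[u](t)=\nrm{|\partial u|_k}.
\end{gather*}
In $\ang u_k$, one letter $H_a$ is free of charge. Directly from the definitions,
\[
|uw|_k\lesssim\sum_{i+j=k}|u|_i|w|_j,\qquad |u|_k\le v[u]_k,\qquad [u]_k\le\ang u_k\le t^{1/2}[u]_k .
\]
Also $|\Gamma^Iu|_k\le t^{b(I)/2}|u|_{k+|I|}$, and likewise for $[\cdot]_k$ and $\ang\cdot_k$.

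\subsection{The basic inequalities}
Give $\partial_s,\partial_a,\partial_v$ the weights $2,1,0$, and let $W(\beta)$ be the total weight of a string $\partial^\beta$ of these derivatives. The nonzero commutators of null rotations with translations are
\[
[G_a,\partial_v]=-\partial_a,\quad[G_a,\partial_a]=-2\partial_s,\qquad
[H_a,\partial_s]=-\partial_a,\quad[H_a,\partial_a]=-2\partial_v .
\]
Commuting with any other basis field preserves the weight. By induction, $[\Gamma^I,\partial^\beta]$ is a linear combination of operators
\begin{equation}\label{eq:comm}
\partial^{\beta'}\Gamma^J,\qquad |\beta'|=|\beta|,\qquad W(\beta')+b(I)-b(J)\ge W(\beta),
\end{equation}
where $J$ is obtained from $I$ by deleting at least one letter. In particular $|\partial u|_k\approx\sum_{|I|\le k}t^{-b(I)/2}|\partial\Gamma^Iu|$. A radial integration by parts gives Lindblad's Hardy inequality $\|q^{-1}u\|\lesssim\|\partial u\|$ (see \cite{L1}). Hence
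\begin{equation}\label{eq:hardy}
\nrm{[u]_k}\approx E_k[u].
\end{equation}

\begin{prop}\label{prop:basic}
Let $\chi$ be a Schwartz function. For all $k$, $\beta$ and $A\ge d$,
\begin{gather}
|\chi(v)|_k\lesssim v^{-A},\qquad \|v^{-A}\|\lesssim t^{n/2},\label{eq:chi}\\
|\partial^\beta u|_k\lesssim(v/t)^{W(\beta)/2}\,|u|_{k+|\beta|}.\label{eq:gain}
\end{gather}
\end{prop}

\begin{proof}
By induction, $\Gamma^I\chi(v)$ is a sum of terms $s^iy^\alpha\tilde\chi(v)$ with $\tilde\chi$ Schwartz and $2i+|\alpha|\le b(I)$. Indeed $H_a$ raises $2i+|\alpha|$ by one, and tame fields do not raise it. The first bound now follows from \eqref{eq:geom}. So does the second, since
\[
\|v^{-A}\|^2\lesssim\int_1^\infty v^{-2A}(tv)^n\,\D v .
\]

For \eqref{eq:gain} it suffices to take $|\beta|=1$ and iterate. The case $k=0$ follows from \eqref{eq:geom} and the identities
\[
2t\partial_s=L^1+v\partial_t,\qquad t\partial_a=\tfrac12(G_a+H_a)-y^a\partial_t .
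\]
For general $k$, write $\Gamma^I\partial^\beta u$ as $\partial^\beta\Gamma^Iu$ plus terms \eqref{eq:comm}, and apply the case $k=0$ to each term:
\[
t^{-b(I)/2}|\partial^{\beta'}\Gamma^Ju|\lesssim(v/t)^{W(\beta')/2}\,t^{-(b(I)-b(J))/2}\,|u|_{k+1}.
\]
We conclude using $1/t\le v/t\le2$.
\end{proof}

\subsection{Product inequalities, \texorpdfstring{$d=2$}{d=2}}
Near the pulse, the next proposition takes the place of the $L^4$ inequality used in \cite{AW1}. We need it only to keep the smallness assumption at low order.

\begin{prop}[$d=2$]\label{prop:lady}
For all $i,j\ge0$,
\begin{equation}\label{eq:lady}
|u|_i\lesssim v\,t^{-1/4}E_{i+1}[u],\qquad
\nrm{v^{-1}|u|_i|w|_j}\lesssim t^{-1/4}E_i[u]\,\nrm{|w|_{j+1}} .
\end{equation}
\end{prop}

\begin{proof}
Fix $t$ and $x^1$. Integrating in $x^1$ from $v=1$, where $u$ vanishes, gives
\[
\int|u|_i^2\,\D y\lesssim v\,E_i[u]^2 .
\]
Next apply $\sup_y|g|^2\le2\int|g||\partial_yg|\,\D y$ to $g=\Gamma^Iw$, and use \eqref{eq:gain}. This gives
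\[
\sup_y|w|_j^2\lesssim(v/t)^{1/2}\int|w|_{j+1}^2\,\D y .
\]
Using the two bounds in succession proves the first inequality. Multiplying them and integrating against $v^{-2}\,\D x^1$ proves the second.
\end{proof}

\subsection{Null forms}
Let $Q(u,w)=\partial^\mu u\,\partial_\mu w$ and
\[
\Cub(u_1,u_2,u_3)=\partial^\mu u_1\,\partial^\nu u_2\,\partial_\mu\partial_\nu u_3-Q(u_1,u_2)\,\Box u_3 .
\]
The latter is symmetric in $u_1,u_2$. Both forms are Poincar\'e invariant and homogeneous. So each basis field acts on them by the Leibniz rule, up to a constant multiple of the form itself.

\begin{lem}\label{lem:null}
We have
\begin{gather}
|Q(u,w)|\lesssim \frac qt\,\ang u_1\bigl(|\partial w|+q^{-1}|Sw|\bigr),\qquad |\Box u|\lesssim t^{-1}\ang u_1,\label{eq:Q}\\
|\Cub(u_1,u_2,u_3)|\lesssim\frac qt\,\ang{u_2}_1\min\bigl\{\ang{u_1}_1[u_3]_1,\ [u_1]_0\ang{u_3}_1\bigr\},\label{eq:C1}\\
|\Cub(u_1,u_2,u_3)|\lesssim\frac q{t^2}\,\ang{u_1}_2\ang{u_2}_2\ang{u_3}_2 .\label{eq:C2}
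\end{gather}
\end{lem}

\begin{proof}
Write $|\Gamma u|=\sum_{|I|=1}|\Gamma^Iu|$, so that $|\Gamma u|\le q\ang u_1$. Recall also the standard bound $q|\partial u|\lesssim|\Gamma u|$. The estimates \eqref{eq:Q} follow from the identities
\[
tQ(u,w)=\sum_iL^iu\,\partial_iw-\partial_tu\,Sw,\qquad
t\Box=\sum_i\partial_iL^i-\partial_tS-(d-1)\partial_t .
\]

The first term of $\Cub$ equals $\partial^\mu u_1\,Q(u_2,\partial_\mu u_3)$, so it is bounded by $(q/t)[u_1]_0\ang{u_2}_1[u_3]_1$. In the second term we apply \eqref{eq:Q} either to $Q(u_1,u_2)$ or to $\Box u_3$. This proves \eqref{eq:C1}.

Applying \eqref{eq:Q} to both factors proves \eqref{eq:C2} for the second term. Twice the first term equals
\[
Q(u_1,Q(u_2,u_3))+Q(u_2,Q(u_1,u_3))-Q(u_3,Q(u_1,u_2)).
\]
By \eqref{eq:Q}, $|Q(u_1,w)|\lesssim t^{-1}\ang{u_1}_1|\Gamma w|$. For $w=Q(u_2,u_3)$, expand $\Gamma w$ by the Leibniz rule and use \eqref{eq:Q} with the differentiated function in the second slot. Since $S$ is tame, this gives $|\Gamma w|\lesssim(q/t)\ang{u_2}_2\ang{u_3}_2$. The other two summands are treated in the same way.
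\end{proof}

\section{Linear estimates}

We now turn bounds on $\Box u$ into bounds on $u$. The functions may be defined only on a time interval $[2,T]$, and no constant depends on $T$.

\subsection{Energy inequalities}
On $\Sigma_\tau=\{t^2-|x|^2=\tau^2,\ t>0\}$, with $\tau\ge2$, the flux of the $\partial_t$-energy is
\[
\mathcal E_\tau[u]=\int_{\Sigma_\tau}\Bigl(t^{-2}\sum_i|L^iu|^2+\frac{\tau^2}{t^2}|\partial_tu|^2\Bigr)\D x
\gtrsim\int_{\Sigma_\tau}\frac{\tau^2}{t^2}|\partial u|^2\,\D x .
\]
In the part of $\K$ to the past of $\Sigma_\tau$ we have $t\le q(t+|x|)\le\tau^2$. Moreover $\Box S=(S+2)\Box$, and the other basis fields commute with $\Box$. The usual energy identity therefore gives, for $|I|\le k$,
\begin{align}
\|\partial\Gamma^Iu\|(t)&\lesssim E_k[u](2)+\int_2^t\sigma^{b(I)/2}\nrm{|\Box u|_k}(\sigma)\,\D\sigma,\label{eq:flat}\\
\mathcal E_\tau[\Gamma^Iu]^{1/2}&\lesssim E_k[u](2)+\int_2^{\tau^2}\sigma^{b(I)/2}\nrm{|\Box u|_k}(\sigma)\,\D\sigma.\label{eq:hyp}
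\end{align}

For the quasilinear problem we need a version of the ghost weight estimate of \cite{Al}. Let $\eta$ be the Minkowski metric and $\ell=\D q$. For a smooth symmetric $h^{\mu\nu}$, put $\Box_h=\Box+h^{\mu\nu}\partial_\mu\partial_\nu$.

\begin{lem}\label{lem:ghost}
There is $\delta_0=\delta_0(d)>0$ with the following property. Suppose that on $\K$
\begin{equation}\label{eq:h}
q^2\bigl(|h|+|\partial_th|\bigr)+t^{3/2}\bigl(|h^{\mu\nu}\ell_\nu|+|(\partial_th^{\mu\nu})\ell_\nu|+|\partial_\mu h^{\mu\nu}|\bigr)\le\delta_0 .
\end{equation}
Then $\|\partial u\|(t)\lesssim\|\partial u\|(2)+\int_2^t\|\Box_hu\|(\sigma)\,\D\sigma$.
\end{lem}

\begin{proof}
Work in the coordinates $(t,x)$. Put $g^{\mu\nu}=\eta^{\mu\nu}+h^{\mu\nu}$ and
\[
J^\mu=\delta^\mu_0\,g(\D u,\D u)-2g^{\mu\nu}\partial_\nu u\,u_t .
\]
Then $J^0\approx|\partial u|^2$, and
\[
\partial_\mu J^\mu=-2u_t\Box_hu-2(\partial_\mu h^{\mu\nu})\partial_\nu u\,u_t+(\partial_th)(\D u,\D u).
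\]
Write $\D u=u_t\ell+\xi$, where $\xi$ has no time component. By \eqref{eq:h},
\begin{gather*}
|\partial_\mu J^\mu|\le2|u_t\Box_hu|+C\delta_0\bigl(q^{-2}|\xi|^2+t^{-3/2}|\partial u|^2\bigr),\\
J^\mu\ell_\mu=|\xi|^2+h(\xi,\xi)-h(\ell,\ell)u_t^2\ge\tfrac12|\xi|^2-Ct^{-3/2}|\partial u|^2 .
\end{gather*}
Now integrate $\partial_\mu(e^{1/q}J^\mu)=e^{1/q}(\partial_\mu J^\mu-q^{-2}J^\mu\ell_\mu)$ in $x$. The weight is Lipschitz and lies in $[1,e]$ on $\K$. For small $\delta_0$ the terms in $|\xi|^2$ have a favourable sign, and Gr\"onwall's inequality finishes the proof.
\end{proof}

\subsection{Decay}
We quote two classical inequalities. The Klainerman--Sobolev inequality \cite{K,H2} gives
\begin{equation}\label{eq:KS}
|w|\lesssim t^{-n}q^{-1/2}\sum_{|J|\le m}\|\Gamma^Jw\| .
\end{equation}
If $w$ vanishes near $t=2$, H\"ormander's $L^1$--$L^\infty$ estimate (\cite{H1}; see \cite[(2.15)]{L2}) gives
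\begin{equation}\label{eq:Hor}
|w|\lesssim t^{-n}\sum_{|J|\le d-1}\int_2^t\sigma^{-n}\|\Gamma^J\Box w(\sigma)\|_{L^1}\,\D\sigma .
\end{equation}

\begin{prop}\label{prop:decay}
Let $k\ge d$. Suppose that $E_k[u](2)\le B$ and $\nrm{|\Box u|_k}\le Bt^{-1-\gamma/2}$.
\begin{enumerate}
\item[(a)] If $\gamma>m$, then $\nrm{\ang u_k}\lesssim B$ and $[u]_{k-m}\lesssim Bt^{-n}q^{-1/2}$.
\item[(b)] If $\gamma>m+1$, then $\ang u_{k-m}\lesssim Bt^{-n}q^{-1/2}$.
\item[(c)] If $\gamma>d$, then $|u|_{k-d}\lesssim Bt^{-n}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $0\le j<\gamma$ and $|I|\le k$, \eqref{eq:flat} gives $\|\partial\Gamma^Iu\|\lesssim Bt^{(b(I)-j)_+/2}$. With $j=1$ and Hardy's inequality, this bounds $\nrm{\ang u_k}$. By \eqref{eq:KS},
\[
|\partial\Gamma^Iu|\lesssim Bt^{-n}q^{-1/2}t^{(b(I)+m-j)_+/2}\qquad(|I|\le k-m).
\]
Integrating radially inwards from $q=1$ gives the same bound for $q^{-1}|\Gamma^Iu|$. The choices $j=m$ and $j=m+1$ prove (a) and (b).

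For (c), part (a) covers $t\le3$. For $t\ge3$, apply \eqref{eq:Hor} to $w=\zeta(t)\Gamma^Iu$, where $\zeta=0$ near $t=2$ and $\zeta=1$ for $t\ge3$. The terms with derivatives of $\zeta$ contribute $O(B)$ to the integral. Since $\|\cdot\|_{L^1}\lesssim\sigma^{d/2}\|\cdot\|$ on the slices of $\K$, the rest contributes at most a constant times
\[
B\int_2^t\sigma^{(b(I)+d-\gamma)/2-1}\,\D\sigma\lesssim Bt^{b(I)/2}.\qedhere
\]
\end{proof}

\section{The nonlinear applications}

We first put \eqref{eq:model} and \eqref{eq:membrane} in a common form. A solution of \eqref{eq:membrane} is a stationary timelike graph $z=\Phi$ in the Minkowski space with metric $-\D\tilde s\,\D v+|\D y|^2+\D z^2$. Here tildes mark the coordinates in which \eqref{eq:membrane} is written. Following \cite{AW2}, we describe a graph near $z=f(v)$ by
\begin{equation}\label{eq:gauge}
z=f(v)+\phi(s,v,y),\qquad \tilde s=s+\int_0^v(f')^2+2f'(v)\,\phi(s,v,y).
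\end{equation}
With $\Upsilon=-f''$, the induced metric is $-\D s\,\D v+2\Upsilon\phi\,\D v^2+|\D y|^2+\D\phi^2$. Its volume density is a constant multiple of $\sqrt D$, where
\[
D=1+Q(\phi,\phi)-8\Upsilon\phi\phi_s^2 .
\]
The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
D\,\bigl[\Box\phi-4\Upsilon(\phi_s^2+2\phi\phi_{ss})\bigr]=\tfrac12Q(\phi,D)-4\Upsilon\phi\phi_s\,\partial_sD .
\end{equation}

By a \emph{pulse term} of degree $p\ge2$ we mean a product $\chi(v)\,\partial^{\beta_1}\phi\cdots\partial^{\beta_p}\phi$ such that
\begin{itemize}
\item $\chi$ is a Schwartz function;
\item all $|\beta_i|\le2$, with equality for at most one $i$;
\item at least two of the derivatives in the product are $\partial_s$.
\end{itemize}
Assume from now on that $\Upsilon$ is a Schwartz function. Then \eqref{eq:model} and \eqref{eq:EL} are the cases $\kappa=0$ and $\kappa=1$ of
\begin{equation}\label{eq:main}
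\Box\phi=F:=\Pul+\kappa\,\Cub,\qquad \Pul=\Pul_2+\kappa\Pul_4,\qquad \Pul_2=4\Upsilon(v)(\phi_s^2+2\kappa\phi\phi_{ss}).
\end{equation}
Here $\Cub=\Cub(\phi,\phi,\phi)$ consists of the nonlinear terms of \eqref{eq:EL} that do not involve $\Upsilon$. By inspection, the remainder $\Pul_4$ is a finite sum of pulse terms of degree four or five.

We prescribe $(\phi,\phi_t)=(\phi_0,\phi_1)$ at $t=2$, with $\phi_0,\phi_1\in C_0^\infty(B(0,1))$, and put
\[
\epsilon_N=\|\phi_0\|_{H^{N+1}}+\|\phi_1\|_{H^N},\qquad N_0=2d+16 .
\]
We take the local theory for granted; see \cite[Chapter 6]{H2}. For small data there is a unique smooth local solution, supported in $\K$. When $\kappa=0$ it continues as long as $\phi$ and $\partial\phi$ stay bounded. When $\kappa=1$ it continues as long as these stay small and $\partial^2\phi$ stays bounded.

We abbreviate $E_N=E_N[\phi]$. Solving the equation for the time derivatives gives $E_N(2)\lesssim\epsilon_N$, with a constant depending on an upper bound for $\epsilon_N$. Finally, with $L^\alpha$ ranging over words in the boosts, set
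\[
\mathfrak E_k(\tau)^2=\sum_{|\alpha|\le k}\mathcal E_\tau[L^\alpha\phi],\qquad
\mathfrak F_k(\tau)^2=\sum_{|\alpha|\le k}\mathcal E_\tau[L^\alpha L^1\phi].
\]
By \cite[Section 4.1]{AW1}, the quantity called $\mathfrak E_k$ there is comparable to ours. The one called $\mathfrak F_k$ there lies between constant multiples of our $\mathfrak F_k$ and $\mathfrak F_k+\mathfrak E_0$.

\subsection{The basic a priori estimate}
By Proposition \ref{prop:basic}, a pulse term $\mathcal M$ of degree $p$ satisfies, for every $A$,
\begin{equation}\label{eq:Pk}
|\mathcal M|_k\lesssim v^{-A}t^{-2}\,|\phi|_{\lfloor k/2\rfloor+2}^{p-1}\,|\phi|_{k+2}.
\end{equation}
By \eqref{eq:C2},
\begin{equation}\label{eq:Ck}
|\Cub|_k\lesssim q\,t^{-2}\ang\phi_{\lfloor k/2\rfloor+2}^2\,\ang\phi_{k+2}.
\end{equation}

\begin{prop}\label{prop:apriori}
There is $\delta=\delta(d,\Upsilon)\in(0,1]$ with the following property. Let $N\ge N_0$ and $M=\lfloor N/2\rfloor+2$. Suppose that $\phi$ solves \eqref{eq:main} on $[2,T]$, with
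\begin{equation}\label{eq:BA}
\ang\phi_2\le\delta\,t^{-n}q^{-1/2},\qquad\ang\phi_M\le B\,t^{-n}q^{-1/2}.
\end{equation}
Then on $[2,T]$
\begin{equation}\label{eq:concl}
\ang\phi_{N-2m-4}\lesssim\epsilon_N\,t^{-n}q^{-1/2},\qquad
\nrm{|F|_{N-m-4}}\lesssim\epsilon_N^2\,t^{-1-k_*/2}.
\end{equation}
The constants depend only on $d$, $\Upsilon$, $N$, and upper bounds for $B$ and $\epsilon_N$.
\end{prop}

\begin{proof}
Define the symmetric tensor $h$ by requiring that the terms of $F$ containing second derivatives add up to $-h^{\mu\nu}\partial_\mu\partial_\nu\phi$.

\textbf{The coefficients $h$.} We check \eqref{eq:h}, using only the first bound in \eqref{eq:BA}. The contribution of $\Cub$ is
\[
Q(\phi,\phi)\eta^{\mu\nu}-\partial^\mu\phi\,\partial^\nu\phi .
\]
This tensor and its derivatives are $O(\delta^2t^{-2n}q^{-1})$, hence $O(\delta^2q^{-2})$. Its divergence is $Q(\phi,\partial^\nu\phi)-\Box\phi\,\partial^\nu\phi$. If $\partial_r$ is the radial derivative, then $t\,\ell_\nu\partial^\nu u=-Su-q\partial_ru$, so $|\ell_\nu\partial^\nu u|\lesssim(q/t)[u]_1$. Use this for $u=\phi,\phi_t$, together with \eqref{eq:Q}. It follows that the last three quantities in \eqref{eq:h} are $O(\delta^2t^{-1-2n})$.

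Next consider a pulse term $c\,\partial^\beta\phi$ with $|\beta|=2$. If $\partial^\beta\ne\partial_s^2$, then $c$ contains a factor $\phi_s$, so $|c|_1\lesssim\delta v^{-A}t^{-1-n}$. If $\partial^\beta=\partial_s^2$, then $|c|_1\lesssim\delta v^{-A}t^{-n}$, and the contribution to $h$ is $-c\,\partial_s\otimes\partial_s$. In that case the missing power of $t$ comes from
\[
|\partial_sc|\lesssim(v/t)|c|_1,\qquad 0\le2\ell(\partial_s)=1-x^1/|x|\lesssim v/t .
\]
(The last bound is clear if $|x|\ge t/2$, and otherwise $v\ge t/2$.) Since $n\ge\frac12$ and $v\ge q$, \eqref{eq:h} holds for small $\delta$. The choice of $\delta$ does not depend on $N$.

\textbf{The top order energy.} We claim that for $|I|\le N$
\begin{equation}\label{eq:top}
t^{-b(I)/2}\,|\Box_h\Gamma^I\phi|\lesssim t^{-1-n}[\phi]_N .
\end{equation}
Commute \eqref{eq:main} with $\Gamma^I$ and expand by the Leibniz rule.

From $\Cub$ we get the terms $\Cub(\Gamma^{I_1}\phi,\Gamma^{I_2}\phi,\Gamma^{I_3}\phi)$, where the $I_i$ are disjoint subwords of $I$. The term $\Cub(\phi,\phi,\Gamma^I\phi)$ is absorbed in $\Box_h$, so in the remaining terms $|I_3|\le N-1$. Apply \eqref{eq:C1} with the longest word in the square bracket. The other two words have length at most $N/2$. By \eqref{eq:BA}, the contribution to the left side of \eqref{eq:top} is $O(t^{-1-2n}[\phi]_N)$.

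From a pulse term we get products $\Gamma^{I_0}\chi\prod_i\Gamma^{I_i}\partial^{\beta_i}\phi$. If all of $I$ falls on a second order factor, then after the absorption in $\Box_h$ that factor is replaced by $[\Gamma^I,\partial^{\beta_i}]\phi$. In each product single out a factor with the longest word, say the $p$th. It is either such a commutator, or $\Gamma^{I_p}\partial^{\beta_p}\phi$ with $|I_p|+|\beta_p|\le N+1$. In both cases it is bounded by a constant times
\[
t^{b(I_p)/2}\,v\,(v/t)^{(W(\beta_p)-2)_+/2}\,[\phi]_N .
\]
For $\beta_p=0$ this follows from $|\phi|_N\le v[\phi]_N$. Otherwise, set aside one derivative, which has weight at most two, and apply \eqref{eq:gain} to the other, if there is one. For the commutator, do this in each of the terms \eqref{eq:comm}.

The remaining factors have $|I_i|+|\beta_i|\le M$. By \eqref{eq:gain} and \eqref{eq:BA}, each is bounded by a constant times $t^{b(I_i)/2}(v/t)^{W(\beta_i)/2}\,v\,t^{-n}$. There is at least one of them, and $\sum_iW(\beta_i)\ge4$. All powers of $v$ are absorbed by \eqref{eq:chi}. This proves \eqref{eq:top}.

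Apply Lemma \ref{lem:ghost} to $\Gamma^I\phi$, multiply by $t^{-b(I)/2}$, and sum over $I$. By \eqref{eq:hardy},
\[
E_N(t)\lesssim\epsilon_N+\int_2^t\sigma^{-1-n}E_N(\sigma)\,\D\sigma .
\]
Hence $E_N\lesssim\epsilon_N$.

\textbf{The first improvement.} Take $k=N-2$ in \eqref{eq:Pk} and \eqref{eq:Ck}. Use \eqref{eq:BA} for the low order factors. For the last factor use $|\phi|_N\le v[\phi]_N$ or $\ang\phi_N\le t^{1/2}[\phi]_N$. Then
\[
\nrm{|F|_{N-2}}\lesssim(t^{-2-n}+t^{-3/2-2n})E_N\lesssim\epsilon_Nt^{-2-n}.
\]
Proposition \ref{prop:decay}(a) applies with $\gamma=d+1$, and gives
\begin{equation}\label{eq:mid}
\nrm{\ang\phi_{N-2}}\lesssim\epsilon_N,\qquad[\phi]_{N-m-2}\lesssim\epsilon_Nt^{-n}q^{-1/2}.
\end{equation}

\textbf{The second improvement.} Take $k=N-m-4$. By \eqref{eq:mid}, every factor in \eqref{eq:Pk} can now be bounded pointwise, so we can use the volume bound in \eqref{eq:chi}. In \eqref{eq:Ck} we use the first part of \eqref{eq:mid}. The result is
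\begin{equation}\label{eq:PC}
\nrm{|\Pul|_k}\lesssim\epsilon_N^2\,t^{-2-2n+n/2}=\epsilon_N^2\,t^{-1-k_*/2},\qquad
\nrm{|\Cub|_k}\lesssim B^2\epsilon_N\,t^{-2-2n}.
\end{equation}
Proposition \ref{prop:decay}(b), with $\gamma=k_*$, gives the first bound in \eqref{eq:concl}. Since $N\ge N_0\ge4m+12$, we have
\begin{equation}\label{eq:count}
N-2m-4\ge\lfloor(N+1)/2\rfloor+2\ge M .
\end{equation}
So $B$ may be replaced by $C\epsilon_N$ in \eqref{eq:PC}. This gives the second bound in \eqref{eq:concl}.
\end{proof}

\subsection{The bootstrap}
Recall the rates $\Lambda_k$ from \eqref{eq:new}.

\begin{thm}[GWP and the energy hierarchy]\label{thm:upper}
Let $d\ge2$ and $\kappa\in\{0,1\}$, and let $\Upsilon$ be a Schwartz function. There is $\epsilon_*=\epsilon_*(d,\Upsilon)>0$ with the following property. Suppose that $\epsilon_{N_0}\le\epsilon_*$. If $(d,\kappa)=(2,0)$, it is enough to suppose that $\epsilon_2\le\epsilon_*$. Then the solution of \eqref{eq:main} exists for all $t\ge2$. For every word $I$, with $N=N_0+|I|$, and all $\tau,t\ge2$,
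\begin{equation}\label{eq:upper}
\mathcal E_\tau[\Gamma^I\phi]^{1/2}\le C\bigl(\epsilon_N+\epsilon_N^2\Lambda_{b(I)}(\tau)\bigr),\qquad
|\Gamma^I\phi|\le C\epsilon_N\,t^{-n+b(I)/2}.
\end{equation}
In particular, for every $k\ge0$, with $N=N_0+k+1$,
\[
\mathfrak E_k(\tau)+\mathfrak F_k(\tau)\le C\bigl(\epsilon_N+\epsilon_N^2\Lambda_k(\tau)\bigr).
\]
The constant $C$ depends only on $d$, $\Upsilon$, $N$ and an upper bound for $\epsilon_N$.
\end{thm}

\begin{proof}
We first show that the solution is global and satisfies \eqref{eq:concl} for all $N\ge N_0$.

\textbf{Smallness of $\epsilon_{N_0}$.} Take $N=N_0$, and make the bootstrap assumption $\ang\phi_M\le\delta t^{-n}q^{-1/2}$. For small $\epsilon_*$ it holds near $t=2$. By Proposition \ref{prop:apriori} and \eqref{eq:count}, it improves to $\ang\phi_M\le C\epsilon_*t^{-n}q^{-1/2}$. If $C\epsilon_*\le\delta/2$, the solution is therefore global, and \eqref{eq:concl} holds for $N=N_0$. By \eqref{eq:count}, the conclusion \eqref{eq:concl} at level $N$ supplies the second hypothesis of \eqref{eq:BA} at level $N+1$. Since $B$ need not be small, \eqref{eq:concl} follows for all $N$ by induction.

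\textbf{Smallness of $\epsilon_2$, when $(d,\kappa)=(2,0)$.} For $N\ge2$ we have
\[
|F|_N\lesssim v^{-A}\sum_{i+j=N,\ i\le j}|\phi_s|_i|\phi_s|_j\lesssim v^{1-A}t^{-1}\sum_{i+j=N,\ i\le j}|\phi|_{i+1}|\phi_s|_j .
\]
If $i=0$, the first inequality in \eqref{eq:lady} bounds the $L^2$ norm of the term by $t^{-5/4}E_2E_N$. If $i\ge1$, the second bounds it by $t^{-5/4}E_{i+1}E_{j+1}$. So \eqref{eq:flat} gives
\[
E_N(t)\lesssim\epsilon_N+\int_2^t\sigma^{-5/4}E_{\max(2,N-1)}(\sigma)\,E_N(\sigma)\,\D\sigma .
\]
For $N=2$, a continuity argument gives $E_2\lesssim\epsilon_2$, and hence global existence. For $N\ge3$, induction and Gr\"onwall's inequality give $E_N\lesssim\epsilon_N$. Now \eqref{eq:gain}, \eqref{eq:lady} and \eqref{eq:hardy} give
\[
\nrm{|F|_{N-2}}\lesssim t^{-2}\nrm{v^{-A}|\phi|_{N-1}^2}\lesssim\epsilon_N^2t^{-9/4}.
\]
Proposition \ref{prop:decay}(a) applies with $\gamma=\frac52>m$, and yields \eqref{eq:mid}. When $\kappa=0$, the last step of the proof of Proposition \ref{prop:apriori} uses nothing but \eqref{eq:mid}. So \eqref{eq:concl} holds in this case too.

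\textbf{Conclusion.} Insert the second bound of \eqref{eq:concl} into \eqref{eq:hyp}. Since
\[
\int_2^{\tau^2}\sigma^{(b-k_*)/2-1}\,\D\sigma\lesssim\Lambda_b(\tau),
\]
we get the energy bound in \eqref{eq:upper}. The pointwise bound is Proposition \ref{prop:decay}(c) with $\gamma=k_*$. Finally, for $|\alpha|\le k$, both $L^\alpha$ and $L^\alpha L^1$ are linear combinations of words with $b(I)\le k$.
\end{proof}

\begin{rmk}
The smallness threshold does not depend on $k$. On the other hand, the constants involve more derivatives of the data than those in \eqref{eq:old}. We have not tried to minimise their number.
\end{rmk}

\subsection{Sharpness of the hierarchy}
Let $v_>=\sup\supp\Upsilon$, which may be infinite. We write $\bar u=\int u\,\D y$.

\begin{thm}[Lower bounds]\label{thm:lower}
Let $\phi$ be a solution given by Theorem \ref{thm:upper}. Then the limit
\[
\Rad(v)=\lim_{s\to\infty}s^n\phi(s,v,0)
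\]
exists for every $v$. Suppose that $\Rad\not\equiv0$ on $(-\infty,v_>)$. Then for each integer $k>k_*$ there is $c>0$ such that
\[
\mathfrak E_k(\tau)\ge c\,\tau^{k-k_*},\qquad \mathfrak F_k(\tau)\ge c\,\tau^{k-k_*}\qquad\text{for all large }\tau .
\]
Moreover there is $C_*=C_*(d,\Upsilon)$ such that the hypothesis on $\Rad$ holds whenever $\epsilon_{N_0}\le\epsilon_*$ and
\begin{equation}\label{eq:crit}
\sup_{v<v_>}\Bigl|\bar\phi_0(2-v)+\int_{2-v}^\infty\bar\phi_1(x^1)\,\D x^1\Bigr|>C_*\epsilon_{N_0}^2 .
\end{equation}
\end{thm}

\begin{proof}
Until the last step, constants may depend on $\phi$. Write $u=\Oh(t^{-\gamma})$ if for every $i$ there is $A$ such that $|u|_i\lesssim v^At^{-\gamma}$. Tame fields preserve this class, and exponents add in products. By \eqref{eq:gain}, $\partial_a$ increases $\gamma$ by $\frac12$ and $\partial_s$ increases it by $1$. From \eqref{eq:concl}, \eqref{eq:Pk} and \eqref{eq:Ck},
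\begin{equation}\label{eq:Ohs}
\phi,\ H_a\phi=\Oh(t^{-n}),\qquad\Pul_2=\Oh(t^{-2-2n}),\qquad F-\Pul_2=\Oh(t^{-2-3n}).
\end{equation}
We use the parabolic scaling and its generator, which is a sum of tame fields:
\[
\rho_\tau(s,v,y)=(\tau^2s,v,\tau y),\qquad X=2s\partial_s+y\cdot\partial_y=S+L^1 .
\]
We have $\Box X=(X+2)\Box$, $[X,H_a]=H_a$, $[X,L^1]=0$ and $\rho_\tau\Sigma_1=\Sigma_\tau$.

\textbf{Approximate homogeneity.} Let $\Theta=(X+2n)\phi$. A direct computation gives
\[
2\partial_v\Theta=\sum_a\partial_aH_a\phi-s\,\Box\phi .
\]
By \eqref{eq:Ohs}, the right side is $\Oh(t^{-n-1/2})$. So are $\partial_a\Theta$ and $\partial_s\Theta$, because $\Theta=\Oh(t^{-n})$. Integrating $\partial_{x^1}\Gamma^I\Theta$ from $v=1$ at fixed $(t,y)$, we find
\begin{equation}\label{eq:Theta}
\Theta=\Oh(t^{-n-1/2}).
\end{equation}
Now $Xv=0$, $2d+2=4n+4$, and $(X+2n+2i)\partial_s^i\phi=\partial_s^i\Theta$. Hence
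\[
(X+2d+2)\Pul_2=\Upsilon(v)\,\Oh(t^{-2n-5/2}).
\]
Also $\nrm{|F-\Pul_2|_i}\lesssim t^{-2-2n}$ for all $i$, by \eqref{eq:Pk}, \eqref{eq:chi} and \eqref{eq:PC}. Using \eqref{eq:chi} and $n\ge\frac12$, we obtain for all $i$
\begin{equation}\label{eq:better}
\nrm{|\Box(X+2d)\phi|_i}=\nrm{|(X+2d+2)F|_i}\lesssim t^{-1-k_*/2-1/4}.
\end{equation}

\textbf{The limiting profile.} In this step, bounds and limits as $\tau\to\infty$ are taken in $C^\infty_{\mathrm{loc}}(\{s>0\})$. If $u=\Oh(t^{-\gamma})$, then $u\circ\rho_\tau=O(\tau^{-2\gamma})$ in this sense. So \eqref{eq:Theta} and \eqref{eq:Ohs} give
\begin{align*}
\tau\partial_\tau(\tau^{2n}\phi\circ\rho_\tau)&=\tau^{2n}\Theta\circ\rho_\tau=O(\tau^{-1}),\\
H_a(\tau^{2n}\phi\circ\rho_\tau)&=\tau^{2n-1}(H_a\phi)\circ\rho_\tau=O(\tau^{-1}).
\end{align*}
Thus $\tau^{2n}\phi\circ\rho_\tau$ converges to a function $\phi_\infty$ with $(X+2n)\phi_\infty=0$ and $H_a\phi_\infty=0$. These equations force
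\[
\phi_\infty=s^{-n}\Rad(v-|y|^2/s),\qquad\text{where }\Rad(v)=\phi_\infty(1,v,0).
\]
This $\Rad$ is the limit in the statement. It is smooth, and vanishes for $v\le1$. By \eqref{eq:Ohs} again,
\[
\tau^{2d+2}F\circ\rho_\tau\to F_\infty:=4\Upsilon(v)\bigl((\partial_s\phi_\infty)^2+2\kappa\,\phi_\infty\partial_s^2\phi_\infty\bigr).
\]

We claim that $F_\infty\not\equiv0$ under the hypothesis on $\Rad$. Suppose that $F_\infty\equiv0$. Fix $y$, and $v$ with $\Upsilon(v)\ne0$, and put $g(s)=\phi_\infty(s,v,y)$. Then $g,g'\to0$ as $s\to\infty$. If $\kappa=0$, we have $g'=0$. If $\kappa=1$, we have $(gg'^2)'=g'(g'^2+2gg'')=0$, so $gg'^2=0$ and $(g^2)'=0$. In both cases $g=0$. As $y$ is arbitrary, $\Rad=0$ on $(-\infty,v]$. Letting $v\to v_>$ contradicts the hypothesis.

\textbf{Self-similarity of the commuted solution.} Fix an integer $k>k_*$, so that $k-k_*\ge\frac12$, and fix $j\in\{0,1\}$. Let $H=H_2$ and
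\[
\psi=H^k(L^1)^j\phi,\qquad\psi'=(X+2d-k)\psi=H^k(L^1)^j(X+2d)\phi .
\]
By \eqref{eq:hyp} and \eqref{eq:better},
\begin{equation}\label{eq:psiprime}
\mathcal E_\tau[\psi']^{1/2}\lesssim1+\int_2^{\tau^2}\sigma^{(k-k_*)/2-5/4}\,\D\sigma\lesssim\tau^{k-k_*-1/4}.
\end{equation}
Set $u^{(\tau)}=\tau^{2d-k}u\circ\rho_\tau$, so that $\tau\partial_\tau\psi^{(\tau)}=(\psi')^{(\tau)}$.

Parametrise the hyperboloids by $(s,y)$. On them $\D x=(t/s)\,\D s\,\D y\ge\frac12\D s\,\D y$. If $\Omega\subset\Sigma_1$ is compact, then $t\approx\tau^2$ on $\rho_\tau\Omega$. Hence, with constants depending on $\Omega$,
\begin{equation}\label{eq:scale}
\mathcal E_\tau[u]\gtrsim\tau^{-2}\int_{\rho_\tau\Omega}|\partial_vu|^2\,\D s\,\D y=\tau^{2(k-k_*)}\int_\Omega|\partial_vu^{(\tau)}|^2\,\D s\,\D y .
\end{equation}
Taking $u=\psi'$ and using \eqref{eq:psiprime}, we get $\|\partial_\tau\partial_v\psi^{(\tau)}\|_{L^2(\Omega)}\lesssim\tau^{-5/4}$. So $\partial_v\psi^{(\tau)}$ converges in $L^2_{\mathrm{loc}}(\Sigma_1)$ to a limit $\Psi$.

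\textbf{The limit is not zero.} Suppose that $\Psi=0$. The open forward cone
\[
U=\{s>0,\ v>|y|^2/s\}
\]
is foliated by the $\rho_\lambda\Sigma_1$, $\lambda>0$. Moreover $(\partial_v\psi^{(\tau)})\circ\rho_\lambda=\lambda^{k-2d}\partial_v\psi^{(\lambda\tau)}$. So $\partial_v\psi^{(\tau)}\to0$ in $L^2_{\mathrm{loc}}(U)$. On the other hand
\[
\Box\psi^{(\tau)}=H^k(L^1)^j(\tau^{2d+2}F\circ\rho_\tau).
\]
Passing to the limit in distributions gives $\partial_vH^k(L^1)^jF_\infty=0$ on $U$. Since $F_\infty$ vanishes where $v-|y|^2/s\le1$, it follows that $H^k(L^1)^jF_\infty=0$.

Thus $(L^1)^jF_\infty$ is a polynomial in the flow parameter along each orbit of $H$. Along such an orbit, $s$ and $v-|y|^2/s$ are constant, $|y|$ grows linearly, and $v$ grows quadratically. As $\Upsilon$ is Schwartz, the formula for $F_\infty$ shows that the polynomial tends to zero. Hence $(L^1)^jF_\infty=0$. Every orbit of $L^1$ in $U$ meets $\{v\le1\}$, so $F_\infty\equiv0$ for either value of $j$. This contradicts the claim above.

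Therefore $\Psi\ne0$, and \eqref{eq:scale} gives $\mathcal E_\tau[\psi]^{1/2}\gtrsim\tau^{k-k_*}$ for all large $\tau$. Finally, $(2L^2)^k(L^1)^j-H^k(L^1)^j$ is a sum of words with $b(I)\le k-1$. By \eqref{eq:upper}, these contribute $O(\Lambda_{k-1}(\tau))=o(\tau^{k-k_*})$. The cases $j=0$ and $j=1$ give the bounds for $\mathfrak E_k$ and $\mathfrak F_k$.

\textbf{The criterion on the data.} The function $\bar\phi$ solves the one-dimensional wave equation with source $\bar F$. By \eqref{eq:concl} with $N=N_0$,
\[
\int_\K|F|\,\D x\,\D t\lesssim\epsilon_{N_0}^2\int_2^\infty t^{d/2-1-k_*/2}\,\D t\lesssim\epsilon_{N_0}^2 ,
\]
with constants depending only on $d$ and $\Upsilon$. So for fixed $v$ and large $s$, d'Alembert's formula gives
\[
\Bigl|2\bar\phi(s,v)-\bar\phi_0(2-v)-\int_{2-v}^\infty\bar\phi_1\Bigr|\le C_*\epsilon_{N_0}^2 .
\]
As $\tau\to\infty$,
\[
\bar\phi(\tau^2,v)=\int_{|y|^2\le v}\tau^{2n}\phi(\tau^2,v,\tau y)\,\D y\longrightarrow\int\Rad(v-|y|^2)\,\D y .
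\]
If $\Rad\equiv0$ on $(-\infty,v_>)$, this limit is zero for all $v<v_>$, and \eqref{eq:crit} fails.
\end{proof}

\begin{rmk}
If $v_>\le1$, the pulse never meets the solution. If $v_>>1$, the left side of \eqref{eq:crit} vanishes only on a proper closed subspace of data. For any $(\phi_0,\phi_1)$ outside that subspace, all sufficiently small nonzero multiples satisfy \eqref{eq:crit}, since the left side scales linearly and the right side quadratically. So \eqref{eq:new} is optimal at every order when $d$ is even. When $d$ is odd, it is optimal except possibly for the logarithm at the single order $k=k_*$, for which we prove no lower bound.
\end{rmk}

\subsection{The membrane equation in the original variables}
It remains to undo the change of variables \eqref{eq:gauge}.

\begin{thm}[Asymptotic stability of planar pulses]\label{thm:membrane}
Let $d\ge2$ and $R>0$, and let $f'$ be a Schwartz function. There are $N_1=N_1(d)$ and $\varepsilon=\varepsilon(d,f,R)>0$ with the following property. Let $\varphi_0,\varphi_1\in C_0^\infty(B(0,R))$ have $C^{N_1}$ norm at most $\varepsilon$. Then \eqref{eq:membrane}, with data
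\[
\Phi(0,x)=f(-x^1)+\varphi_0(x),\qquad\partial_t\Phi(0,x)=f'(-x^1)+\varphi_1(x),
\]
has a global smooth solution. For every space-time multi-index $\alpha$ there is a constant $C_\alpha$, depending on $f$ and the data, such that
\[
\|\partial^\alpha(\Phi-f(t-x^1))\|_{L^\infty(\R^d)}\le C_\alpha(1+|t|)^{-(d-1)/2}.
\]
\end{thm}

\begin{proof}
As in \eqref{eq:gauge}, we write $(\tilde t,\tilde x)$ for the coordinates in the statement. By the symmetry $(\tilde t,\tilde x)\mapsto(-\tilde t,-\tilde x)$, it suffices to treat $\tilde t\ge0$.

Let $T=2+\int_\R(f')^2$. The linearisation of \eqref{eq:membrane} at $f$ is uniformly hyperbolic, and its coefficients are bounded with all their derivatives. By Cauchy stability, for small $\varepsilon$ the solution exists for $|\tilde t|\le T$. There $\Phi-f$ is supported in $|\tilde x|\le R+T$. If $N_1$ is large enough, it is $O(\varepsilon)$ in $C^{N_0+2}$.

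By \eqref{eq:gauge}, $\partial s/\partial\tilde s=1-2f'\partial_{\tilde s}\Phi=1+O(\varepsilon)$ and $|\tilde t-t|\le T-1$. So \eqref{eq:gauge} defines a smooth solution $\phi$ of \eqref{eq:EL} for $|t|\le1$. Its data at $t=0$ are supported in a fixed ball and are $O(\varepsilon)$ in $H^{N_0+1}\times H^{N_0}$. A fixed dilation $\phi\mapsto\lambda^{-1}\phi(\lambda\,\cdot)$ and a time translation move the data to the unit ball at $t=2$. They only replace $\Upsilon$ by another Schwartz function. By Theorem \ref{thm:upper}, $\phi$ extends to all $t\ge0$, with
\[
|\phi|+|\partial\phi|\lesssim\varepsilon,\qquad|\partial^\alpha\phi|\lesssim_\alpha(1+t)^{-n}\quad\text{for all }\alpha .
\]

Consequently $\partial\tilde s/\partial s=1+2f'\phi_s\ge\frac12$, and $|\tilde t-t|\le T-1$ for all $t\ge0$. The map $(s,v,y)\mapsto(\tilde s,v,y)$ is therefore invertible, and its inverse has bounded derivatives of all positive orders. So \eqref{eq:gauge} extends $\Phi$ to all $\tilde t\ge0$, and $\Phi-f$ is the composition of $\phi$ with this inverse. The chain rule gives the decay.
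\end{proof}

\begin{rmk}
The exponent $(d-1)/2$ cannot be improved, since $\Rad\not\equiv0$ for the data described after Theorem \ref{thm:lower}. Thus the high boost energies really do grow, while every translation derivative decays in $L^\infty$ at the rate of a free wave.
\end{rmk}

\begin{thebibliography}{AW21}

\bibitem[AW20]{AW2} L.~Abbrescia and W.~W.~Y. Wong, \emph{Global nearly-plane-symmetric solutions to the membrane equation}, Forum Math. Pi \textbf{8} (2020), e13; arXiv:1903.03553. Numbering refers to the arXiv version.

\bibitem[AW21]{AW1} L.~Abbrescia and W.~W.~Y. Wong, \emph{Global versions of the Gagliardo--Nirenberg--Sobolev inequality and applications to wave and Klein--Gordon equations}, Trans. Amer. Math. Soc. \textbf{374} (2021), 773--802; arXiv:1903.12129. Numbering refers to the arXiv version.

\bibitem[Ali01]{Al} S.~Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. \textbf{145} (2001), 597--618.

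\bibitem[AZ20]{AZ} J.~Anderson and S.~Zbarsky, \emph{Stability and instability of traveling wave solutions to nonlinear wave equations}, arXiv:2008.05006.

\bibitem[H\"or88]{H1} L.~H\"ormander, \emph{$L^1$, $L^\infty$ estimates for the wave operator}, Analyse math\'ematique et applications, Gauthier-Villars, Paris, 1988, 211--234.

\bibitem[H\"or97]{H2} L.~H\"ormander, \emph{Lectures on nonlinear hyperbolic differential equations}, Springer, 1997.

\bibitem[Kla85]{K} S.~Klainerman, \emph{Uniform decay estimates and the Lorentz invariance of the classical wave equation}, Comm. Pure Appl. Math. \textbf{38} (1985), 321--332.

\bibitem[Lin90]{L1} H.~Lindblad, \emph{On the lifespan of solutions of nonlinear wave equations with small initial data}, Comm. Pure Appl. Math. \textbf{43} (1990), 445--472.

\bibitem[Lin04]{L2} H.~Lindblad, \emph{A remark on global existence for small initial data of the minimal surface equation in Minkowskian space time}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1095--1102; arXiv:math/0210056.

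\bibitem[LZ19]{LZ} J.~Liu and Y.~Zhou, \emph{Uniqueness and stability of traveling waves to the time-like extremal hypersurface in Minkowski space}, arXiv:1903.04129.

\end{thebibliography}
\end{document}
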